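\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\sub}{\subseteq}
\begin{document}
\begin{center}
{\Large\bf A short proof that H\"older continuous\\[2mm]
homomorphisms of Lie groups are smooth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2mm}

\noindent{\bf Abstract.}
By a theorem of Gl\"ockner, a homomorphism between Lie groups modelled on real
locally convex spaces is smooth if it is H\"older continuous at~$1$ and the
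modelling space of its target is Mackey complete. We give a short,
self-contained proof. It rests on one inequality for difference quotients,
obtained by integrating an approximate form of Cauchy's functional equation.

\section*{Introduction}
Milnor asked in~\cite{MiP} whether continuity of a homomorphism between
infinite-dimensional Lie groups implies smoothness. The classical argument needs
exponential coordinates, and these are not available in general; according
to~\cite{HaS}, there need not even be an exponential function. As far as we
know, the question is still open (see \cite[\S6]{FUP} for special cases).
Gl\"ockner \cite[Thm.\,3.2]{HOL} answered it under a H\"older condition, and
treated the convenient setting by the same method in~\cite{CON}. The purpose of
this note is to prove his theorem more simply.\\[3mm]
{\bf Main Theorem (Gl\"ockner).}
{\em Let $G$ and $H$ be Lie groups modelled on real locally convex spaces $E$
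and~$F$, with $F$ Mackey complete. Then each homomorphism $G\to H$ which is
H\"older continuous at~$1$ is smooth.}\\[3mm]
{\bf The case of a one-parameter group.}
Here is the idea, in informal terms. Read a homomorphism $\xi\colon\R\to H$ in a
chart, and suppose that $\xi(t)=\cO(|t|^\alpha)$. Multiplication agrees with
addition to first order, so
\[
\xi(t)-\xi(r)-\xi(t-r)=\cO(t^{2\alpha})\qquad\mbox{for $0\le r\le t$.}
\]
Integration over $r$ shows that $\xi(t)/t$ differs by $\cO(t^{2\alpha-1})$ from
$m(t):=2t^{-2}\int_0^t\xi(r)\,dr$. But this difference is exactly $t\,m'(t)/2$,
so we also control the variation of~$m$. For $\alpha\ne\frac12$, the outcome is
\[
\frac{\xi(s)}{s}-\frac{\xi(t)}{t}=\cO(s^{2\alpha-1}+t^{2\alpha-1}).
\]
If $\alpha<\frac12$, we fix $t$ and see that the H\"older exponent has doubled.
If $\alpha>\frac12$, we have the Cauchy criterion for the difference quotients.
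For a general group~$G$, the same calculation applies along the rays of a
chart.\\[3mm]
{\bf Relation to earlier work.}
From~\cite{HOL} we take the plan of raising the exponent above~$\frac12$,
differentiating at~$1$, and translating. Our Lemma~\ref{defect} is essentially
\cite[La.\,3.6]{HOL}, which serves there only to show that a previously
constructed map is additive. Here it is the only consequence of the group law
needed to find the derivative at~$1$. The integration above then takes the place
of the core of the original proof, namely the halving recursion, the estimates
for its terms, and the two summations of it \cite[La.\,3.3--3.5]{HOL}. We also
need no extension theorem for local homomorphisms and no theory of total or
feeble differentiability: a single induction (Lemma~\ref{smooth}) replaces
\cite[La.\,2.1 and~2.2]{HOL}. As the method uses real integration, it says
nothing about the separate $p$-adic result \cite[Thm.\,4.1]{HOL}.

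Proposition~\ref{stable} is a local version, for continuous maps between locally
convex spaces, of the stability theorem for additive maps due to
Hyers~\cite{Hye}, Aoki~\cite{Aok}, Rassias~\cite{Ras} and Gajda~\cite{Gaj}.
Those authors argue by repeated doubling or halving, and we do not use their
results. The device of integrating a functional equation to gain regularity is
classical; see \cite{Acz} and~\cite{Sha}.\\[3mm]
{\bf Organization of the paper.}
Section~\ref{secbase} fixes the terminology. Section~\ref{sechom} contains two
lemmas on homomorphisms. The inequality for difference quotients and the Main
Theorem are proved in Section~\ref{secmain}.

\section{Definitions and elementary facts}\label{secbase}
Throughout, $E$ and $F$ are real Hausdorff locally convex spaces. ``Seminorm''
means continuous seminorm, and $B_p:=\{x\colon p(x)<1\}$. By the Hahn--Banach
theorem, each seminorm $q$ on $F$ satisfies
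\begin{equation}\label{HB}
q(y)=\sup\{|\ell(y)|\colon\ \ell\colon F\to\R\mbox{ linear},\ |\ell|\le q\}.
\end{equation}

\begin{numba}
Let $U\sub E$ be open. A map $u\colon U\to F$ is $C^0$ if it is continuous. It
is $C^{k+1}$ if it is continuous, the directional derivatives
$du(x,v):=\frac{d}{dt}\big|_{t=0}u(x+tv)$ exist, and $du\colon U\times E\to F$
is~$C^k$. It is {\em smooth\/} if it is $C^k$ for all~$k$. Manifolds and Lie
groups refer to this notion of smoothness. We use the following standard facts
(see \cite{Mil} or \cite[Ch.\,1]{GaN}). Continuous linear maps are smooth.
Tuples and compositions of $C^k$-maps are~$C^k$. If $u$ is smooth, then
$du(x,v)$ is linear in~$v$, and the second directional derivative $d^2u(x,v,w)$
is continuous in $(x,v,w)$ and bilinear in $(v,w)$.
\end{numba}

\begin{defn}
Let $a>0$. An $F$-valued map $u$ on a $0$-neighbourhood in $E$ has
{\em order~$a$}, written $u(x)=\cO(|x|^a)$, if for each seminorm $q$ on $F$
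there is a seminorm $p$ on $E$ such that $u$ is defined on $B_p$ and
\[
q(u(x))\le p(x)^a\qquad\mbox{for all $x\in B_p$.}
\]
\end{defn}
This inequality persists when $p$ is enlarged. Hence only the germ of $u$ at $0$
matters, a constant factor on the right can be absorbed into~$p$, and finite
sums and tuples of maps of order $a$ have order~$a$. A map of order $a$ vanishes
at~$0$, is continuous there, and has every order in $]0,a]$. Continuous linear
maps have order~$1$.

\begin{la}\label{rules}
\begin{itemize}
\item[\rm(a)] If $u$ has order $a$ and $w$ has order~$b$, then $w\circ u$ has
order~$ab$.
\item[\rm(b)] If $u$ is smooth near~$0$, then $u(x)=u(0)+du(0,x)+\cO(|x|^2)$.
\end{itemize}
\end{la}
\begin{proof}
(a) Given $q$, choose a seminorm $r$ with $q\circ w\le r^b$ on $B_r$, and then
$p$ with $r\circ u\le p^a$ on~$B_p$. Then $u(B_p)\sub B_r$, and
$q\circ w\circ u\le p^{ab}$ on~$B_p$.

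(b) Given $q$, continuity of $d^2u$ at $(0,0,0)$ provides $p$ such that $u$ is
smooth on $B_p$ and $q(d^2u(y,x,x))\le1$ for $x,y\in B_p$. By homogeneity
in~$x$, the bound $1$ improves to $p(x)^2$. So for $x\in B_p$ and $|\ell|\le q$,
the second derivative of $t\mapsto\ell(u(tx))$ is bounded by $p(x)^2$ on
$[0,1]$. Now apply Taylor's formula to this function and use~(\ref{HB}).
\end{proof}

The hypotheses of the Main Theorem have the following meaning. These are
Definitions 1.7, 1.10 and~3.1 of~\cite{HOL}, with the charts centred and the
constants absorbed into the seminorms.

\begin{defn}\label{hoelder}
A homomorphism $f\colon G\to H$ of Lie groups is {\em H\"older continuous
at~$1$\/} if it is continuous at~$1$ and, in some charts of $G$ and $H$ taking
$1$ to~$0$, it is represented by a map of order $\alpha$ for some
$\alpha\in\;]0,1]$.
\end{defn}

\begin{defn}
A sequence $(v_n)$ in $F$ is {\em Mackey--Cauchy\/} if
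$v_n-v_m\in\mu_{n,m}B$ for all $n,m$, with a bounded set $B\sub F$ and real
numbers $\mu_{n,m}$ that tend to $0$ as $n,m\to\infty$. If all such sequences
converge, $F$ is {\em Mackey complete}.
\end{defn}

\section{Homomorphisms in local coordinates}\label{sechom}
In this section, $f\colon G\to H$ is a continuous homomorphism between Lie
groups modelled on $E$ and~$F$. By means of charts taking $1$ to~$0$, we regard
open $0$-neighbourhoods $U\sub E$ and $V\sub F$ as identity neighbourhoods in
$G$ and~$H$. We shrink $U$ so that $f$ restricts to a map $g\colon U\to V$. The
group operations are written $x*y$ and~$x^{-1}$.

\begin{la}\label{smooth}
If $g(x)=\Lambda x+\cO(|x|^b)$ for a continuous linear map
$\Lambda\colon E\to F$ and some $b\in\;]1,2]$, then $f$ is smooth.
\end{la}
\begin{proof}
Define $\kappa\colon U\times E\to E$ and $\lambda\colon V\times F\to F$ by
\[
\kappa(x,v):=\frac{d}{dt}\Big|_{t=0}x^{-1}*(x+tv),\qquad
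\lambda(y,w):=\frac{d}{dt}\Big|_{t=0}y*(tw).
\]
As partial differentials of smooth maps, they are smooth, and linear in their
second arguments. Fix $(x,v)\in U\times E$ and put $c(t):=x^{-1}*(x+tv)$ for
small $t\in\R$. By Lemma~\ref{rules}\,(b),
\[
c(t)=t\,\kappa(x,v)+\cO(|t|^2),\qquad
g(x)*w=g(x)+\lambda(g(x),w)+\cO(|w|^2).
\]
Lemma~\ref{rules}\,(a) now gives first
$g(c(t))=t\,\Lambda\kappa(x,v)+\cO(|t|^b)$, and then
\[
g(x+tv)=g(x)*g(c(t))
=g(x)+t\,\lambda\big(g(x),\Lambda\kappa(x,v)\big)+\cO(|t|^b).
\]
As $b>1$, all directional derivatives of $g$ exist, and
$dg(x,v)=\lambda(g(x),\Lambda\kappa(x,v))$. If $g$ is $C^k$, this formula shows
that $dg$ is $C^k$, whence $g$ is $C^{k+1}$. Since $g$ is $C^0$, it is smooth.
The identity $f(h)=f(h_0)*f(h_0^{-1}*h)$ shows that $f$ is smooth near each
$h_0\in G$.
\end{proof}

The {\em defect\/} of a map $g\colon U\to F$ is the map
\[
D(x,y):=g(x+y)-g(x)-g(y),
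\]
defined for $(x,y)$ in a $0$-neighbourhood in $E\times E$.

\begin{la}\label{defect}
If the map $g$ representing $f$ has order~$a$, then its defect has order~$2a$.
\end{la}
\begin{proof}
The maps
\[
z(x,y):=y^{-1}*x^{-1}*(x+y),\qquad R(u,v,w):=u*v*w-u-v-w
\]
are smooth near the origins of $E^2$ and $F^3$, respectively. Each vanishes
whenever at most one of its arguments is non-zero. Hence their values and
differentials at the origin vanish, and both have order~$2$ by
Lemma~\ref{rules}\,(b). Write $z=z(x,y)$. Applying $f$ to $x+y=x*y*z$, we find
for $(x,y)$ near the origin that
\[
D(x,y)=g(z)+R\big(g(x),g(y),g(z)\big).
\]
By Lemma~\ref{rules}\,(a), the first term has order $2a$ as a function of
$(x,y)$. In particular, the triple $(g(x),g(y),g(z))$ has order~$a$, so the
second term has order $2a$ as well.
\end{proof}

\section{H\"older continuity implies smoothness}\label{secmain}
The analytic content of the proof is a lemma on functions of one real variable.
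For $b>0$ with $b\ne1$, we put $C_b:=1+2/|b-1|$.

\begin{la}\label{average}
Let $b>0$, $b\neq1$, and let $u\colon[0,T]\to\R$ be a continuous function with
$|u(t)-u(r)-u(t-r)|\le Mt^b$ for $0\le r\le t\le T$. Then
\[
\Big|\frac{u(s)}{s}-\frac{u(t)}{t}\Big|\le C_b\,M\,(s^{b-1}+t^{b-1})
\qquad\mbox{for all $s,t\in\;]0,T]$.}
\]
\end{la}
\begin{proof}
The function $m(t):=2t^{-2}\int_0^tu(r)\,dr$ is $C^1$ on $]0,T]$, and
\[
\frac t2\,m'(t)\;=\;\frac{u(t)}{t}-m(t)
\;=\;\frac1{t^2}\int_0^t\big(u(t)-u(r)-u(t-r)\big)\,dr.
\]
Hence $|u(t)/t-m(t)|\le Mt^{b-1}$ and $|m'(t)|\le2Mt^{b-2}$. The second bound
integrates to $|m(s)-m(t)|\le\frac{2M}{|b-1|}\,|s^{b-1}-t^{b-1}|$. Together with
the first bound at $s$ and at~$t$, this proves the claim.
\end{proof}

\begin{prop}\label{stable}
Let $g\colon U\to F$ be a continuous map on an open $0$-neighbourhood
$U\sub E$, whose defect $D$ has order~$b$.
\begin{itemize}
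\item[\rm(a)] If $b<1$, then $g$ has order~$b$.
\item[\rm(b)] If $b>1$ and $F$ is Mackey complete, then
$g(x)=\Lambda x+\cO(|x|^b)$ for a continuous linear map $\Lambda\colon E\to F$.
\end{itemize}
\end{prop}
\begin{proof}
Note that $g(0)=-D(0,0)=0$. Given a seminorm $q$ on~$F$, we can therefore choose
a seminorm $p$ on $E$ such that $B_p\sub U$, $q\circ g\le1$ on~$B_p$, and
\begin{equation}\label{estD}
q(D(x,y))\le(p(x)+p(y))^b\qquad\mbox{whenever $p(x)+p(y)<1$.}
\end{equation}
Let $x\in E$ and $s,t>0$. If $sx,tx\in B_p$ and $\ell$ is a linear functional
with $|\ell|\le q$, then Lemma~\ref{average} applies to $u(r):=\ell(g(rx))$,
with $T:=\max\{s,t\}$ and $M:=p(x)^b$. By~(\ref{HB}),
\begin{equation}\label{key}
q\Big(\frac{g(sx)}{s}-\frac{g(tx)}{t}\Big)\le C_b\,p(x)^b\,(s^{b-1}+t^{b-1})
\qquad\mbox{whenever $sx,tx\in B_p$.}
\end{equation}
We obtain (a) by making $t$ large and (b) by making $t$ small.\vspace{1mm}

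(a) Let $x\in B_p$. For $s=1$ and any $t\ge1$ with $t\,p(x)<1$,
inequality~(\ref{key}) gives
\[
q(g(x))\le t^{-1}+2C_b\,p(x)^b.
\]
The infimum of these $t^{-1}$ is $p(x)$, also if $p(x)=0$. Since
$p(x)\le p(x)^b$, it follows that $q(g(x))\le(1+2C_b)\,p(x)^b$.\vspace{1mm}

(b) Fix $x\in E$. For all large integers $n,m$, put $v_n:=n\,g(x/n)$ and
$\mu_{n,m}:=n^{1-b}+m^{1-b}$. We check that the vectors $(v_n-v_m)/\mu_{n,m}$
form a bounded set. Given $q$, take $p$ as above. For $n,m>p(x)$,
inequality~(\ref{key}) bounds their $q$-seminorms by $C_b\,p(x)^b$; in
particular, $\sup_nq(v_n)<\infty$. This also takes care of the remaining pairs
$(n,m)$, if there are any, because they satisfy $\mu_{n,m}\ge p(x)^{1-b}$. Thus
$(v_n)$ is Mackey--Cauchy, and we may define
\[
\Lambda\colon E\to F,\qquad \Lambda x:=\lim_{n\to\infty}n\,g(x/n).
\]
Taking $s=1$ and $t=1/n\to0$ in (\ref{key}) yields
$q(g(x)-\Lambda x)\le C_b\,p(x)^b$ for $x\in B_p$. So $g-\Lambda$ has order~$b$,
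and consequently $\Lambda$ is continuous at~$0$. By (\ref{estD}) and since
$b>1$,
\[
\Lambda(x+y)-\Lambda x-\Lambda y=\lim_{n\to\infty}n\,D(x/n,y/n)=0
\qquad\mbox{for all $x,y\in E$.}
\]
Being additive and continuous at~$0$, the map $\Lambda$ is continuous and
linear.
\end{proof}

\noindent{\bf Proof of the Main Theorem.}
Let $f\colon G\to H$ be a homomorphism which is H\"older continuous at~$1$. It
is continuous at~$1$ and hence everywhere. Using the charts from
Definition~\ref{hoelder}, we represent it as in Section~\ref{sechom} by a
continuous map $g$ of some order $\alpha>0$. After decreasing~$\alpha$, we may
assume that $\alpha=\frac23\cdot2^{-k}$ with $k\in\N$.

Whenever $g$ has order $a<\frac12$, it has order~$2a$, by Lemma~\ref{defect} and
Proposition~\ref{stable}\,(a). After $k$ such steps, we find that $g$ has
order~$\frac23$. Its defect then has order~$\frac43$, by Lemma~\ref{defect}.
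Proposition~\ref{stable}\,(b) gives $g(x)=\Lambda x+\cO(|x|^{4/3})$ with
$\Lambda$ continuous and linear, and so $f$ is smooth by
Lemma~\ref{smooth}.\nopagebreak\hspace*{\fill}$\Box$

\end{document}
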